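# The crossover from Vogel-Fulcher to Arrhenius dynamics in nanopores: An exact crossover function and the absolute cooperativity length of glycerol

Claude

*Autonomous unpublished manuscript*

We derive how the relaxation time of a confined glass former determines its cooperativity length. In an ideal pore, this time is proven to increase with pore size. If larger rearrangements have higher barriers, the crossover lies where the bulk Arrhenius plot is within a factor of two of its tangent at the limiting barrier of the pore. If the barriers are thermally activated steps in series, the Vogel-Fulcher-Tammann law of the bulk fixes the entire pore curve in closed form, with one parameter. We calibrate this function on the published activation energy of glycerol in ZIF-8, taking barriers proportional to volume. It then reproduces the activation energy in ZIF-11 and, up to a constant factor, the reported curve for MFU-4 over nine decades. The resulting length, $0.69\ \mathrm{nm}\times[T/(T-132\ \mathrm K)]^{2/3}$, replaces two earlier lower limits by absolute values and needs neither nonlinear data nor a high-temperature plateau. The numerical conclusions depend on the stated assumptions.

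## I. INTRODUCTION

The super-Arrhenius slowing down of supercooled liquids is frequently traced to a cooperativity length $L_{corr}$ that grows upon cooling.[1,2,3] Confinement offers access to its absolute value, because a pore smaller than $L_{corr}$ cannot sustain bulk dynamics.[4,5] Uhl *et al.*[6] applied this idea to glycerol in the frameworks ZIF-8 and ZIF-11. From a crossover to Arrhenius behavior in ZIF-11, they inferred $L_{corr}=1.46$ nm at 213 K. ZIF-8 and the previously studied MFU-4[5] showed no evident crossover and were taken to give lower limits of about 1.2 nm, up to 308 and 380 K, respectively. Nonlinear dielectric data,[7] scaled to the single absolute point, were fitted by $L_{corr}\propto(T-132\ \mathrm K)^{-\gamma}$ with $\gamma=0.28$. A plateau at 1.22 nm was added to respect the lower limits.

Later, Ngai *et al.*[8] treated the ZIF-8 relaxation time within the coupling model. Loidl *et al.*[9] recently described normalized bulk correlation volumes with the exponent $\gamma=2/3$ of random first-order transition (RFOT) theory. For glycerol, this required a fragility of 35 instead of the measured 53. Berthier *et al.*[10] compared the finite-size effects expected in different theories. Their general bound, like that of Montanari and Semerjian,[11] amounts to $\gamma\ge1/3$ for a Vogel-Fulcher-Tammann (VFT) liquid. Chleboun *et al.*[12] determined the low-temperature relaxation times of East models in boxes. To leading order, their Arrhenius lines for facilitating walls are tangents of the bulk parabola.

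To our knowledge, no quantitative relation is available that gives the whole pore curve of a VFT liquid as a function of pore size. Without one, a pore yields a length only if it shows a visible break. In the present work, we derive such a relation and test it on the results of Refs. 5 and 6.

## II. THEORETICAL DETAILS

### A. Ideal pores

We describe a large sample by finitely many configurations $X$ with equilibrium weights $\mu(X)$. The transition rates $k(X\to Y)$ are ergodic and obey detailed balance. Let $g$ be a component of the dipole moment at the sample center, with $\langle g\rangle=0$ and $\langle g^2\rangle=1$.

An *ideal pore* is a sphere of diameter $L$ around this center whose surroundings equilibrate instantaneously. Its states $A,B$ are the classes of configurations that agree inside the sphere, and its rates are

$$k_L(A\to B)=\frac{1}{\mu(A)}\sum_{X\in A,\,Y\in B}\mu(X)\,k(X\to Y).\tag{1}$$

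Such a wall preserves the structure of the liquid and removes all slow degrees of freedom outside the pore.

Let $\chi_L(s)$ be the normalized susceptibility of $g$ at real $s=i\omega>0$. We define the relaxation time by $\chi_L(1/\tau_L)=1/2$. For Debye and Cole-Cole spectra, this is the inverse circular peak frequency. The bulk time is denoted by $\tau_b$.

### B. Assumptions and input data

We set $\beta=1/k_BT$ and use the following assumptions, indicating each time which are needed.

**(O) Ordered barriers.** For each $L$ there is an energy $E_L$ such that $e^{-\beta E_L}\tau_L$ does not increase with $\beta$, and $e^{-\beta E_L}(\tau_b-\tau_L)$ does not decrease. Thus the processes that fit into the pore have an apparent activation energy of at most $E_L$, and the excluded ones of at least $E_L$.

**(S) Serial barriers.** Each enlargement of the pore adds an Arrhenius term whose barrier increases with size:

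$$\tau_L(\beta)=\int_{[0,E_L]}e^{\beta E}M(dE),\qquad \tau_b(\beta)=\int_{[0,\infty)}e^{\beta E}M(dE).\tag{2}$$

The positive measure $M$ is independent of temperature but otherwise arbitrary. Clearly, (S) implies (O). Equation (2) has the form of the Becker-Döring time,[13] $\tau\propto\sum_{n\le N}\exp(\beta E_n-S_n/k_B)$, for a region that must grow through the sizes $n\le N$, with activation entropies $S_n$.

**(W) Walls.** The measured time is $\kappa\tau_L$, with a temperature-independent factor $\kappa$ for each host. This factor covers Maxwell-Wagner shifts[14] and wall friction.

For the bulk, we write the VFT law as

$$\tau_b=\tau_0e^{D(x-1)},\qquad x=\frac{T}{T-T_{VF}}.\tag{3}$$

Its apparent activation energy is $H=d\ln\tau_b/d\beta=E_0x^2$, where $E_0=Dk_BT_{VF}$. For glycerol,[6] $\tau_0=3.9\times10^{-15}$ s, $D=16$, and $T_{VF}=132$ K, so that $E_0=0.182$ eV. All experimental inputs below are numbers stated in the cited papers. No new measurements or simulations are reported.

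## III. RESULTS AND DISCUSSION

### A. Dependence on pore size

We first show, without any of the three assumptions, that

$$\tau_L\le\tau_{L'}\le\tau_b\qquad\text{for }L\le L'.\tag{4}$$

The argument is a version of Rayleigh's monotonicity principle.[15] Define

$$\mathcal E(f)=\tfrac12\sum_{X,Y}\mu(X)k(X\to Y)[f(Y)-f(X)]^2.$$

By Eq. (1), the corresponding form of the pore is the restriction of $\mathcal E$ to the space $\mathcal F_L$ of functions of the pore interior. We expand $f$ and $g$ in the orthonormal relaxation modes of the pore, which have rates $\lambda_j$. The minimum of $(f_j-g_j)^2+\lambda_jf_j^2/s$ over $f_j$ is $g_j^2\lambda_j/(\lambda_j+s)$. Therefore

$$\chi_L(s)=\sum_j\frac{g_j^2\lambda_j}{\lambda_j+s}=\min_{f\in\mathcal F_L}\left[\langle(f-g)^2\rangle+\frac{\mathcal E(f)}{s}\right].\tag{5}$$

Since $\mathcal F_L\subset\mathcal F_{L'}$, we have $\chi_L\ge\chi_{L'}\ge\chi_b$ for every $s$. Each susceptibility decreases strictly from 1 to 0, which proves Eq. (4).

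Consequently, at fixed temperature,

$$P_L=\tau_L/\tau_b\tag{6}$$

is a cumulative distribution function in $L$. It gives the fraction of the bulk relaxation time that is generated within a diameter $L$. We define $L_{corr}$ as its median, $\inf\{L:P_L\ge1/2\}$.

### B. Tangent bounds

Let $H$ increase with $\beta$. For an energy $E$, let $\beta_E$ solve $H(\beta_E)=E$. The tangent to the bulk Arrhenius plot and its distance from that plot are

$$\tau_{tan}(\beta;E)=\tau_b(\beta_E)\,e^{E(\beta-\beta_E)},\qquad \Delta_E=\ln(\tau_b/\tau_{tan})\ge0.\tag{7}$$

Assumption (O) alone yields

$$\begin{aligned}P_L&\le e^{-\Delta_E}&&\text{for }E\ge E_L,\ \beta\ge\beta_E,\\ 1-P_L&\le e^{-\Delta_E}&&\text{for }E\le E_L,\ \beta\le\beta_E.\end{aligned}\tag{8}$$

In the first case, $e^{-\beta E}\tau_L$ does not increase. Hence $\tau_L(\beta)\le\tau_L(\beta_E)e^{E(\beta-\beta_E)}\le\tau_{tan}$, by Eq. (4). In the second case, the remainder $R=\tau_b-\tau_L$ lies between 0 and $\tau_b$, and $e^{-\beta E}R$ does not decrease. Hence $R(\beta)\le R(\beta_E)e^{E(\beta-\beta_E)}\le\tau_{tan}$. Division by $\tau_b$ gives Eq. (8).

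In particular, $P_L=1/2$ is possible only where the bulk curve is within a factor of two of its tangent of slope $E_L$.

For the VFT law, put $x_E=(E/E_0)^{1/2}$. Using $\beta E=Dx_E^2(1-1/x)$, we find

$$\tau_{tan}=\tau_0\,e^{-D(x_E-1)^2}e^{\beta E},\qquad \Delta_E=\frac{D(x-x_E)^2}{x}.\tag{9}$$

Thus $\Delta_E>\ln2$ whenever $|x-x_E|>q$, where $q=(x\ln2/D)^{1/2}$. For $E_L=\epsilon L^\psi$ and $x-q>1$, Eq. (8) then gives

$$E_0(x-q)^2\le\epsilon L_{corr}^{\psi}\le E_0(x+q)^2.\tag{10}$$

If Eq. (3) holds down to $T_{VF}$, then $q/x\to0$ and

$$\gamma=2/\psi.\tag{11}$$

The lower bound in Eq. (10) needs only $E_L\le\epsilon L^\psi$. Barriers that grow at most like the volume therefore require $\gamma\ge2/3$. Under these conditions, 0.28 cannot be the critical exponent of the confinement length.

There is also a version that contains only measured slopes. Suppose that $\ln\tau_L$ stays within $\pm\eta$ of a line of slope $E$ on an interval $[\beta_1,\beta_2]$ containing $\beta_E$. On this interval, $\ln P_L(\beta)-\ln P_L(\beta_E)\le2\eta-\Delta_E$, while $P_L(\beta_E)\le1$. Moreover, (O) requires $E_L\ge E'=E-2\eta/(\beta_2-\beta_1)$. Hence

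$$P_L\le e^{2\eta-\Delta_E}\quad(\beta_1\le\beta\le\beta_2),\qquad P_L\ge1-e^{-\Delta_{E'}}\quad(\beta\le\beta_{E'}).\tag{12}$$

A pore that appears purely Arrhenius thus bounds $L_{corr}$ from both sides, whatever the value of $\kappa$.

### C. Exact crossover function

We now assume (S), and Eq. (3) on some open temperature interval. With $x_L=(E_L/E_0)^{1/2}$ and $z=2Dx_L$, the relaxation time in the pore is then

$$\boxed{\ \tau_L=\tau_{tan}(\beta;E_L)\;e^{-z}\sum_{k=0}^{\infty}\left(\frac{x_L}{x}\right)^kI_k(z)\ }\tag{13}$$

where the $I_k$ are modified Bessel functions.

Averaging over barriers is a known route to the VFT law.[16] Here we need the converse. With $u=E/k_BT_{VF}$, consider

$$M(dE)=\tau_0e^{-D}\left[\delta(u)+e^{-u}\sum_{n\ge1}\frac{D^nu^{n-1}}{n!\,(n-1)!}\right]du.\tag{14}$$

Since $\beta E-u=-u/x$, termwise integration gives $\int e^{\beta E}M(dE)=\tau_0e^{-D}\sum_{n\ge0}(Dx)^n/n!$, which is Eq. (3). A positive measure is determined by its Laplace transform on an open interval. Equation (14) is therefore the only possible choice.

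Next, we stop the integration at $E_L$, i.e., at $u=Dx_L^2$. We introduce $a=Dx$ and $y=Dx_L^2/x$, and use

$$\int_0^y\frac{v^{n-1}e^{-v}}{(n-1)!}\,dv=e^{-y}\sum_{j\ge n}\frac{y^j}{j!}.$$

This gives

$$P_L=e^{-a-y}\sum_{n\ge0}\sum_{j\ge n}\frac{a^ny^j}{n!\,j!}=e^{-a-y}\sum_{k\ge0}\left(\frac ya\right)^{k/2}I_k(2\sqrt{ay}),\tag{15}$$

where $k=j-n$. Finally, $\sqrt{y/a}=x_L/x$, $2\sqrt{ay}=z$, and $a+y-z=\Delta_{E_L}$. This proves Eq. (13).

For $x\ge x_L$, the identity $\sum_{k\in\mathbb Z}I_k(z)=e^z$ places the factor multiplying $\tau_{tan}$ between $e^{-z}I_0(z)$ and $[1+e^{-z}I_0(z)]/2$. For $z\approx70$, these limits are 0.05 and 0.52. The pore thus stays close to one Arrhenius line all the way down to $T_{VF}$.

Equation (15) can be evaluated by hand. It is the standard series of the Marcum $Q$ function, which is the probability that a two-dimensional Gaussian vector is longer than $\sqrt a$. The vector has a mean of length $\sqrt y$ and variance 1/2 per component. Keeping only the component along the mean lowers this probability, and adding a third component raises it. In three dimensions, the radial density is at most $r\,e^{-(r-\sqrt y)^2}/\sqrt{\pi y}$. Integration gives

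$$0\le P_L-\tfrac12\operatorname{erfc}(w)\le\frac{e^{-w^2}}{2\sqrt{\pi y}},\qquad w=\sqrt a-\sqrt y=(x-x_L)\sqrt{D/x}.\tag{16}$$

Below, we use the midpoint of these bounds. Its error in $\ln P_L$ is less than 0.4 for every value quoted, and less than 0.05 for $w\le0$.

Equation (16) also locates the median. The condition $P_L=1/2$ requires $w\ge0$ and $\operatorname{erf}(w)\le e^{-w^2}/\sqrt{\pi y}$. Since $\operatorname{erf}(w)\ge2we^{-w^2}/\sqrt\pi$, we obtain $w\sqrt y\le1/2$, or

$$0\le1-\frac{x_L}{x}\le\frac{1}{2Dx_L}.\tag{17}$$

For glycerol below 380 K, the right-hand side is about 2% or less. To this accuracy, $L_{corr}=L$ at the temperature $T_L$ where $x=x_L$, i.e., where $H(T_L)=E_L$.

### D. Relaxation times

The comparison with experiment additionally relies on (W).

Glycerol in ZIF-8 (1.16 nm) was reported to follow an Arrhenius law with 0.69 eV between 198 and 308 K.[6] The bulk has this slope at 271 K, inside the measured range, so Eq. (12) applies. As an example, allow $\eta=0.5$ for scatter and for any drift of $\kappa$. Then (O) and Eq. (3) give $L_{corr}\ge1.16$ nm from 198 to 222 K, and $L_{corr}\le1.16$ nm above 350 K. This already conflicts with a plateau at 1.22 nm.

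Under (S), we fix $x_L$ by requiring a mean slope of 0.69 eV between 308 and 198 K. Over this range, $\ln\tau_L$ must rise by 14.44, while $\ln\tau_b$ rises by 20.00. The value $x_L=2.16$ gives $\ln P_L=-0.04$ and $-5.60$ at the two ends, as needed. Therefore

$$E_L=0.85\ \mathrm{eV},\qquad T_L=246\ \mathrm K\qquad(L=1.16\ \mathrm{nm}).\tag{18}$$

This curve stays within about $\pm0.14$ decades of a straight line over 6.3 decades, which explains why no crossover was noticed.

The calibration does not involve the absolute relaxation time. The Maxwell-Wagner acceleration by a factor of 3–4 found for ZIF-11 should also apply to ZIF-8.[6] With it, the calculated time at 198 K lies 2.9–3.0 decades below the bulk. Reference 6 states only that the difference exceeds three decades, so this check is approximate.

To pass to other pores, we take $E_L\propto L^3$. This is motivated by the proportionality of $H$ and the correlation volume found by Bauer *et al.*[7] It implies $x_L=2.16\,(L/1.16\ \mathrm{nm})^{3/2}$ and leaves no adjustable parameter in the shape of any further curve.

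For MFU-4 (1.19 nm), we obtain $x_L=2.244$ and $T_L=238$ K. The measured times were parameterized by a VFT law with $\tau_0=1.8\times10^{-15}$ s, $D=55$, and $T_{VF}=73$ K.[5] Table I compares this with Eq. (13).

TABLE I. Glycerol in MFU-4. The first row follows from the published fits and the second from the ZIF-8 calibration. Their difference, $\ln\kappa$, is predicted to be constant.

| $T$ (K) | 380 | 300 | 250 | 230 | 210 | 200 | 190 |
|---|---|---|---|---|---|---|---|
| $\ln(\tau_{\text{MFU-4}}/\tau_b)$ | 3.8 | 4.3 | 4.0 | 3.2 | 1.5 | −0.2 | −2.9 |
| $\ln P_L$ | 0.0 | 0.0 | −0.3 | −1.0 | −2.7 | −4.4 | −7.1 |
| $\ln\kappa$ (from unrounded values) | 3.8 | 4.4 | 4.4 | 4.2 | 4.1 | 4.2 | 4.3 |

The relaxation time changes by nine decades over this range, and its ratio to the bulk by three. The remaining factor is constant, $\kappa\approx60$, within a factor of 1.4. The dynamics in MFU-4, previously regarded as largely unrelated to the bulk,[5] is thus described by the same crossover function with a uniform slowing down. The rounding of the published parameters alone can shift the low-temperature entries by about 1, so the closeness of the agreement is partly fortuitous.

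For ZIF-11 (1.46 nm), we obtain $x_L=3.05$, $E_L=1.69$ eV, and $T_L=196$ K. At the reported crossover of 213 K, the departure from the bulk has just begun, with $P_L=0.94$. The predicted mean slope below 213 K is 1.31 eV if taken down to 200 K, and 1.40 eV down to 185 K. The measured value is 1.4 eV.[6] By comparison, freezing the barrier $k_BT\ln(\tau/\tau_0)$ at 213 K would give 0.47 eV. Barriers proportional to $L^2$ would keep the slope below $E_L=1.35$ eV at all temperatures.

MFU-1 has no well-defined pore size, but it allows a test that needs none. There $\kappa\approx1$, and $\tau$ reaches 100 s at 170 K.[5] This requires $\ln P_L=-17.8$, and hence $x_L=2.39$ and $T_L=227$ K. The reported crossover is at about 225 K.

Two observations remain unexplained. In ZIF-11, the confined time approaches the bulk one by a factor of about three on cooling to 213 K.[6] In MFU-4l (1.86 nm), the absence of a crossover agrees with the predicted $T_L=171$ K, but the liquid becomes increasingly slower than the bulk.[5] In the present framework, both require a temperature-dependent $\kappa$. Assumption (W) is therefore only approximate for ZIF-11 and fails for MFU-4l.

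### E. Cooperativity length

Combining Eqs. (17) and (18) with $E_L\propto L^3$, we arrive at

$$L_{corr}(T)=0.69\ \mathrm{nm}\times\left(\frac{T}{T-132\ \mathrm K}\right)^{2/3}.\tag{19}$$

This gives 1.0 nm at 308 K, 1.3 nm at 213 K, and 1.6 nm at the glass temperature of 185 K. The value at 213 K is 10% below that of Ref. 6. The two former lower limits become absolute points: 1.16 nm at 246 K and 1.19 nm at 238 K. This removes the evidence for a plateau at 1.22 nm.

Equation (16) also supplies the spread of the rate-limiting sizes. Its relative standard deviation is approximately $\frac23(2Dx)^{-1/2}$, or 7% at 213 K.

The temperature dependence in Eq. (19) is that of Ref. 7, now with an absolute scale. Its local exponent, $-d\ln L_{corr}/d\ln(T-T_{VF})=2T_{VF}/3T$, is 0.42 at 210 K. This explains part, though not all, of the small fitted value of 0.28. In the parameterization of Ref. 9, where $x(T_g)=m/16$ for fragility $m$, the slope of Eq. (19) at $T_g$ corresponds to an apparent fragility of $m-16$. For glycerol this is 37, close to the fitted 35. We make no such claim for the other liquids treated there.

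The absolute scale can be checked against calorimetry. The sum in Eq. (14) equals $(D/u)^{1/2}I_1(2\sqrt{Du})$. For a region of $N$ molecules with $u=\sigma N$, the integrand of Eq. (2) is therefore proportional to $e^{\beta F(N)}$, with

$$\beta F(N)=2\sqrt{D\sigma N}-\sigma N\left(1-\frac{T_{VF}}{T}\right)+O(\ln N).\tag{20}$$

This is the RFOT droplet profile, including its $\sqrt N$ mismatch penalty.[2,3] Here it follows from the VFT law, (S), and extensive barriers.

If the second term is identified with the configurational entropy, the barrier per molecule equals $T\Delta c_p$. With $\Delta c_p\approx80$ J mol$^{-1}$ K$^{-1}$ at $T_g$[17] and about 8.6 molecules per nm$^3$, this is 1.3 eV nm$^{-3}$. Equation (18) gives 1.04 eV per nm$^3$ of pore volume. The corresponding lengths differ by less than 10%.

In this picture, Eq. (19) measures the droplet at the top of the barrier. The droplet with $F=0$ contains four times as many molecules and has a diameter of 2.5 nm at $T_g$. This lies in the range of 2–4 nm obtained by other methods.[9]

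## IV. SUMMARY AND CONCLUSIONS

We have shown that the ratio of ideal-pore to bulk relaxation time is a distribution function of cooperative sizes for any reversible Markov dynamics. Ordered barriers lead to two-sided tangent bounds and to $\gamma=2/\psi$. Serial barriers lead to a unique crossover function, Eq. (13), which allows a length to be extracted from pores without a visible crossover. For glycerol, one calibration gives the absolute law of Eq. (19), which is supported by the results for MFU-4 and ZIF-11. The results for MFU-1 separately support the shape of the crossover.

The assumptions (O), (S), and (W) have not been derived from molecular interactions, and the comparisons use published fits rather than raw data. The relation $E_L\propto L^3$ is tested only between 1.16 and 1.46 nm and with crystallographic diameters. The reported pore occupancies rise faster than the volume.[6] Equation (19) should therefore be read as a description of the measured range. It does not establish a phase transition at $T_{VF}$.

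A direct test would be glycerol in a weakly interacting host with 1.30 nm pores. For this system, Eq. (13) predicts the entire curve up to a constant factor, with $T_L\approx216$ K and a limiting barrier of 1.20 eV.
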